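\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\a{\alpha}
\def\b{\beta}
\def\eps{\varepsilon}
\def\vt{\vartheta}
\def\d{\mathrm{d}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\bb{\mathbf{b}}
\def\bB{\mathbf{B}}
\def\bR{\mathbf{R}}
\def\cS{\mathcal{S}}
\def\cX{\mathcal{X}}
\def\sB{\mathscr{B}}
\def\sD{\mathscr{D}}
\def\sE{\mathscr{E}}
\def\sH{\mathscr{H}}
\def\sP{\mathscr{P}}
\DeclareMathOperator{\dv}{div}

\begin{document}

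\title[Closure of hydrodynamic alignment with pressure]{Hydrodynamic alignment with pressure:\\ a global-in-time closure from agent-based dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q35, 60K35, 76N10, 92D25.}
\keywords{swarming, $p$-alignment, multi-species, closure, hydrodynamic limit, flocking}

\begin{abstract}
We derive a closed system of multi-species alignment hydrodynamics with pressure from an agent-based dynamics. The derivation holds for all times, in every dimension $d\geq2$, and for all data of finite energy and entropy. The agents are driven by $p$-alignment, $p>2$, and by a singular self-interaction, saturated at high density, whose dissipated energy is returned to them as noise. We prove that every large-crowd limit is a local Maxwellian. Its density, velocity and temperature satisfy the mass and momentum equations with ideal-gas pressure, a local energy inequality, and the second law. No regularity of the limit is assumed, vacuum is allowed, and no Reynolds stress remains. The limit coincides with a classical solution whenever one exists, and it flocks exponentially fast when the array of cross-interactions is connected.
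\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction --- alignment dynamics and the problem of closure}

\subsection{Hydrodynamic description with pressure}
A crowd of several species, $\a\in\mathcal I$, whose members steer towards each other's velocities is described at large scales by
\begin{equation}\label{eq:open}
\left\{\begin{aligned}
&\partial_t\rho_\a+\dv(\rho_\a u_\a)=0,\\
&\partial_t(\rho_\a u_\a)+\dv(\rho_\a u_\a\otimes u_\a+\mathbb P_\a)=\mathbf A_\a .
\end{aligned}\right.
\end{equation}
Here $\rho_\a$ and $u_\a$ are the density and velocity of species $\a$, and $\mathbf A_\a$ is an alignment force of Cucker--Smale type \cite{CS,HaT,HeT}. The pressure tensors $\mathbb P_\a$ are not determined by \eqref{eq:open}. Tadmor \cite{Tad} and Lu and Tadmor \cite{LT} showed that flocking can be studied without knowing them, provided they are \emph{entropic}, that is, compatible with an energy inequality. Their theorems concern global non-vacuous strong solutions, whose existence is assumed. They also point out that the passage from agents to \eqref{eq:open} is formal when the self-interactions are singular.

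This leaves three questions. Which pressure do the agents produce? Does the resulting system have global solutions? Do these solutions still describe the crowd after smoothness is lost?

Deterministic agents do not lead to a closed system with pressure. Bounded kernels lead to a kinetic equation whose moments do not close \cite{HaT}, and kernels with non-integrable heads force the pressure to vanish \cite{FP}. We answer all three questions for a crowd in which the singular self-interaction \emph{redistributes} energy instead of removing it.

\subsection{Agent-based description with random exchange}
We work on the unit torus $\T^d$, $d\geq2$, with finitely many species. There are $N$ agents $z_i=(x_i,v_i)\in\T^d\times\R^d$, divided into species $I_\a$ with $|I_\a|/N\to M_\a>0$. Their empirical distributions are
\[
f^N_\a=\frac1N\sum_{i\in I_\a}\delta_{z_i},\qquad \rho^N_\a=\frac1N\sum_{i\in I_\a}\delta_{x_i}.
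\]
An agent $i\in I_\a$ moves with $\d x_i=v_i\,\d t$ and
\begin{equation}\label{eq:agents}
\begin{split}
\d v_i={}&\frac1N\sum_\b\sum_{j\in I_\b}\phi_{\a\b}(x_i,x_j)\,\bb_{\a\b}(v_j-v_i)\,\d t\\
&+\sum_{j\in I_\a\setminus\{i\}}\Big(\frac{\psi_{ij}}N(v_j-v_i)\,\d t+\sqrt{\frac{\psi_{ij}}{(d-1)N}}\;|v_i-v_j|\,\Pi_{ij}\,\d W_{ij}\Big).
\end{split}
\end{equation}
The first line is the alignment protocol of \cite[\S3]{LT}, with $p$-alignment inside each species and linear alignment between species:
\[
\bb_{\a\a}(w)=|w|^{2p-2}w,\qquad \bb_{\a\b}(w)=w\quad(\a\neq\b).
\]
The second line is the \emph{exchange}. The $W_{ij}=-W_{ji}$, $i<j$, are independent Brownian motions in $\R^d$, and $\Pi_{ij}$ is the orthogonal projection onto $(v_i-v_j)^\perp$. On average the exchange is Cucker--Smale alignment with kernel $\psi_{ij}$, but it conserves the momentum and the energy of each pair.

The exchange kernel is built from the heat kernel $\omega_\tau$ of $\T^d$:
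\begin{equation}\label{eq:psi}
\begin{gathered}
\psi^\tau[\rho](x,x')=\int_{\T^d}\omega_\tau(x-y)\,\omega_\tau(x'-y)\,\kappa\big(\omega_\tau*\rho(y)\big)\,\d y,\\
\psi_\eps[\rho]=\int_\eps^\infty\psi^\tau[\rho]\,\frac{\d\tau}{\tau^{1+s}},\qquad \psi=\psi_0,\qquad \psi_{ij}=\psi_{\eps_N}[\rho^N_\a](x_i,x_j).
\end{gathered}
\end{equation}
We make three assumptions.
\begin{itemize}
\item[(H1)] $p>2$. The kernels $\phi_{\a\b}(x,x')=\phi_{\b\a}(x',x)$ are smooth and non-negative, and $\phi_{\a\a}>0$.
\item[(H2)] $0<s<\frac12$ and $0<\eps_N\to0$, at an arbitrary rate. The function $\kappa$ is smooth and positive on $[0,\infty)$, with $\|\kappa\|:=\sup_r(1+r)\kappa(r)<\infty$.
\item[(H3)] The agents start independently of each other and of the noise. Those in $I_\a$ have law $f_{\a0}/M_\a$, where $\int f_{\a0}\,(|v|^2+|\log f_{\a0}|)\,\d z<\infty$.
\end{itemize}
The function $\kappa$ limits the total rate of exchange in overcrowded regions. If $\kappa$ is constant on $[0,\rho_+]$, where $\rho_+$ may be as large as we please, then for all densities $\rho\leq\rho_+$ we recover the metric kernel with a singular head,
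\[
\psi[\rho](x,x')=c\sum_{n\in\mathbb Z^d}|x-x'+n|^{-(d+2s)}.
\]

Fix $\gamma\in(s,\frac12)$. For $\tau\leq1$ and $|x|\geq\tau^\gamma$ we have $\omega_\tau(x)+\omega_{2\tau}(x)\leq C\tau^\gamma$. For every measure $\rho$ of mass at most one, \eqref{eq:psi} gives
\begin{equation}\label{eq:marginal}
\int\psi^\tau[\rho](x,x')\,\rho(\d x')\leq\|\kappa\|,\qquad \psi^\tau[\rho](x,x')\leq\|\kappa\|\,\omega_{2\tau}(x-x').
\end{equation}
Use the first bound where $|x-x'|\leq\tau^\gamma$ and the second elsewhere, and integrate in $\tau$. We obtain, uniformly in $x$ and $\rho$,
\begin{equation}\label{eq:head}
\int\psi[\rho]\,|x-x'|\,\rho(\d x')\leq C\|\kappa\|,\qquad
\int(\psi-\psi_\eps)[\rho]\,|x-x'|\,\rho(\d x')\leq C\|\kappa\|\,\eps^{\gamma-s}.
\end{equation}

For a pair of velocities $(v,v')$ put $w=v-v'$, and let $\bR=(R_{kl})_{k<l}$ be the family of rotation fields
\[
R_{kl}=\frac{w_k(\partial_{v_l}-\partial_{v'_l})-w_l(\partial_{v_k}-\partial_{v'_k})}{\sqrt{2(d-1)}},\qquad \cS=\bR\cdot\bR .
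\]
These fields are divergence-free and annihilate $v+v'$ and $|v|^2+|v'|^2$. A direct computation gives
\begin{equation}\label{eq:S}
\cS v=v'-v,\qquad \cS|v|^2=|v'|^2-|v|^2 .
\end{equation}
The process $Z=(z_1,\dots,z_N)$ has the generator
\[
\mathcal L=\bB\cdot\nabla_Z+\frac1{2N}\sum_\a\sum_{i\neq j\in I_\a}\psi_{ij}\,\cS_{ij},
\]
where the vector field $\bB$ consists of free transport and the first line of \eqref{eq:agents}. The coefficients are locally Lipschitz and the kinetic energy does not increase, so the process is defined for all times.

\subsection{The class of entropic solutions}
A \emph{local Maxwellian} is a family $f=(f_\a)$ of the form
\[
f_\a(x,v)=\frac{\rho_\a(x)}{(2\pi\vt_\a(x))^{d/2}}\exp\Big\{-\frac{|v-u_\a(x)|^2}{2\vt_\a(x)}\Big\},
\]
where $\vt_\a>0$ on $\{\rho_\a>0\}$. Its pressure is $\mathbb P_\a=\rho_\a\vt_\a\mathbb I$, its internal energy is $e_\a=\frac d2\vt_\a$, and its total energy is $E_\a=\frac12|u_\a|^2+e_\a$. A prime denotes evaluation at the second point $x'$ or $z'=(x',v')$. The closed system that we derive is
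\begin{equation}\label{eq:hydro}
\left\{\begin{aligned}
&\partial_t\rho_\a+\dv(\rho_\a u_\a)=0,\\
&\partial_t(\rho_\a u_\a)+\dv(\rho_\a u_\a\otimes u_\a)+\nabla(\rho_\a\vt_\a)=\mathbf A_\a+\int\psi[\rho_\a](u'_\a-u_\a)\rho_\a\rho'_\a\,\d x',\\
&\partial_t(\rho_\a E_\a)+\dv\big(\rho_\a(E_\a+\vt_\a)u_\a\big)\\
&\hspace{3cm}\leq u_\a\cdot\mathbf A_\a-\vt_\a Q_\a+\int\psi[\rho_\a](E'_\a-E_\a)\rho_\a\rho'_\a\,\d x'.
\end{aligned}\right.
\end{equation}
The alignment and cooling terms are
\[
\mathbf A_\a=\sum_\b\int\phi_{\a\b}\,\langle\bb_{\a\b}\rangle\,\rho_\a\rho'_\b\,\d x',\qquad
Q_\a=\sum_\b\int\phi_{\a\b}\,\langle\dv\bb_{\a\b}\rangle\,\rho_\a\rho'_\b\,\d x',
\]
where $\langle\cdot\rangle$ is the Gaussian average with mean $u'_\b-u_\a$ and covariance $(\vt_\a+\vt'_\b)\mathbb I$. For $\a\neq\b$ we simply have $\langle\bb_{\a\b}\rangle=u'_\b-u_\a$ and $\langle\dv\bb_{\a\b}\rangle=d$.

To write \eqref{eq:hydro} in weak form we use \emph{test polynomials}
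\[
\chi_\a=a_\a(t,x)+c_\a(t,x)\cdot v+r_\a(t,x)|v|^2
\]
with $C^1$ coefficients. We set $(\chi,f)=\sum_\a\int\chi_\a f_\a$ and
\begin{equation}\label{eq:B}
\begin{split}
\sB[f;\chi]={}&\big((\partial_t+v\cdot\nabla_x)\chi,f\big)+\sum_{\a,\b}\iint\phi_{\a\b}\,\bb_{\a\b}(v'-v)\cdot\nabla_v\chi_\a\;f_\a f'_\b\\
&+\frac12\sum_\a\iint\psi[\rho_\a]\,\cS(\chi_\a+\chi'_\a)\,f_\a f'_\a .
\end{split}
\end{equation}
Since $\bR$ annihilates $v+v'$ and $|v|^2+|v'|^2$,
\begin{equation}\label{eq:cancel}
|\bR(\chi_\a+\chi'_\a)|+|\cS(\chi_\a+\chi'_\a)|\leq C|x-x'|\,(1+|v|+|v'|)^2 .
\end{equation}
Hence the last integral in \eqref{eq:B} converges absolutely, by \eqref{eq:head}. We also need the moments, the entropy, and the two rates of change of the entropy:
\begin{gather*}
\mu_j[f]=\big((1+|v|)^j,f\big),\qquad \sH[f]=\sum_\a\int f_\a\log\frac{f_\a}{M_\a},\\
\sP[f]=\sum_{\a,\b}\iint\phi_{\a\b}\,(\dv\bb_{\a\b})(v-v')\,f_\a f'_\b,\\
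\sD[f]=\frac14\sum_\a\iint\psi[\rho_\a]\,\frac{(\vt_\a+\vt'_\a)|u_\a-u'_\a|^2+d(\vt_\a-\vt'_\a)^2}{\vt_\a\vt'_\a}\,\rho_\a\rho'_\a\,\d x\,\d x'.
\end{gather*}
For a local Maxwellian, integration by parts in $(v,v')$ and \eqref{eq:S} give
\begin{equation}\label{eq:D}
\sD[f]=\frac12\sum_\a\iint\psi[\rho_\a]\,\big|\bR\log(f_\a f'_\a)\big|^2f_\a f'_\a .
\end{equation}

\begin{definition}[{\bf Entropic solution}]\label{def:sol}
Let $f(t)$, $t>0$, be local Maxwellians with masses $M_\a$, with $\mu_2[f]\in L^\infty(0,\infty)$ and $\mu_{2p}[f]\in L^1_{\rm loc}[0,\infty)$. Put $f(0)=f_0$. We call $f$ an \emph{entropic solution} of \eqref{eq:hydro} with data $f_0$ if the following hold for all times $t_1<t_2$ and $t$ in a set of full measure that contains $0$:
\begin{align}
&(\chi,f)(t_2)-(\chi,f)(t_1)\leq\int_{t_1}^{t_2}\sB[f;\chi]\,\d t\qquad\text{for all test polynomials with }r_\a\geq0,\label{eq:weak}\\
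&\sH[f(t)]+\int_0^t\sD[f]\,\d t'\leq\sH[f_0]+\int_0^t\sP[f]\,\d t'.\label{eq:second}
\end{align}
\end{definition}

When $r_\a=0$ we may replace $\chi$ by $-\chi$, so the mass and momentum equations hold as equalities. By \eqref{eq:S} and Gaussian integration by parts, \eqref{eq:weak} is exactly the weak form of \eqref{eq:hydro}. Inequality \eqref{eq:second} is the second law: the exchange produces disorder at the rate $\sD$, and alignment removes it at the rate $\sP$.

\section{Large-crowd limit and long-time flocking}

\subsection{Statement of main results}
{\bf Notations.} Let $\sE_0=\frac12(|v|^2,f_0)$. We denote by $\cX$ the set of families $(f_\a)$ of non-negative measures with total mass one and kinetic energy at most $\sE_0+1$. It is a compact metric space under narrow convergence. Constants $C,c>0$ do not depend on $N$. They may depend on the data, the time horizon $T$ and the test functions at hand.

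\begin{theorem}[{\bf Global-in-time closure}]\label{thm:main}
Assume {\rm(H1)--(H3)}. Every subsequence of $f^N$ has a further subsequence that converges in law in $L^1_{\rm loc}([0,\infty);\cX)$. Every limit is almost surely an entropic solution of \eqref{eq:hydro} with data $f_0$. In particular, \eqref{eq:hydro} has a global entropic solution for all data of finite energy and entropy.
\end{theorem}

Strictly speaking, $f^N(t)\in\cX$ holds outside an event whose probability tends to zero, and we discard that event. Theorem \ref{thm:main} requires no lower or upper bound on the density, no smallness, no preparation of the data, and no relation between $\eps_N$ and $N$.

The next theorem shows that Definition \ref{def:sol} is restrictive enough to identify the limit. It also covers the limit of vanishing exchange. Let $H(f|\bar f)=\sum_\a\int f_\a\log(f_\a/\bar f_\a)$.

\begin{theorem}[{\bf Classical solutions}]\label{thm:classical}
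Let $\bar f$ be a local Maxwellian whose parameters $(\bar\rho_\a,\bar u_\a,\bar\vt_\a)$ belong to $C^1([0,T]\times\T^d)$, with $\bar\rho_\a,\bar\vt_\a>0$. Let $f$ be an entropic solution with data $f_0=\bar f(0)$.
\begin{itemize}
\item[(i)] If $\bar f$ solves \eqref{eq:hydro} with equality, then $f=\bar f$ for a.e.\ $t\in(0,T)$. Consequently the whole sequence $f^N$ converges to $\bar f$ in probability in $L^1(0,T;\cX)$.
\item[(ii)] If $\bar f$ solves \eqref{eq:hydro} with equality and with $\psi$ replaced by zero, then there is a constant $C$, independent of $\kappa$, such that
\[
H(f(t)|\bar f(t))\leq C\|\kappa\|\qquad\text{for a.e. }t\in(0,T),\ \text{whenever }\|\kappa\|\leq1/C .
\]
\end{itemize}
\end{theorem}

The system in part (ii) is \eqref{eq:open} with the Maxwellian closure. It is symmetrizable hyperbolic with smooth lower-order sources, so smooth positive data launch a classical solution for some time \cite{Daf}. By Jensen's inequality its internal energy satisfies
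\[
\begin{split}
\partial_t(\rho_\a e_\a)&+\dv(\rho_\a e_\a u_\a)+\operatorname{trace}(\mathbb P_\a\nabla u_\a)=-\vt_\a Q_\a\\
&\leq-(2e_\a)^p\int\phi_{\a\a}\,\rho_\a\rho'_\a\,\d x'-2e_\a\sum_{\b\neq\a}\int\phi_{\a\b}\,\rho_\a\rho'_\b\,\d x'.
\end{split}
\]
This is the unsymmetrized form of the inequality that defines entropic pressure in \cite{Tad,LT}, with zero heat flux. Letting $N\to\infty$ and then $\|\kappa\|\to0$ therefore derives a closed entropic pressure law from the agents.

\subsection{Comparison with earlier work}
Hydrodynamic limits for alignment have been obtained by comparison with a smooth solution, and they hold on its life span. This is the case for the isothermal limits of kinetic equations in \cite{KMT} and, for nonlinear alignment, in \cite{STan}, where the Gaussian average $\langle\bb\rangle$ also appears. It is also the case for the pressure-less limits in \cite{FK,CC}. A Lagrangian approach to closure is developed in \cite{CCT}.

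The closest work is that of Fabisiak and Peszek \cite{FP}. They showed that a non-integrable head forces mono-kinetic states, and used this to obtain weak pressure-less solutions from agents. We owe to them the idea that the singularity of the kernel can replace a small Knudsen number.

Outside the theory of alignment, the compressible Euler equations were derived from stochastic particles in \cite{LP,OVY}, again in the smooth regime. In \cite{OVY} the kinetic energy is modified so that velocities are bounded. Limits that persist beyond the smooth regime are known for incompressible lattice gases \cite{QY} and for one-dimensional systems \cite{FT}. To our knowledge, Theorem \ref{thm:main} is the first global-in-time, large-data derivation of a multi-dimensional compressible system with ideal-gas pressure and a local energy balance from a particle system.

Several ingredients are borrowed. The pair diffusion $\cS$ is that of the Kac--Landau particle system for Maxwell molecules \cite{KL,Car}. The symmetric density-dependent kernel \eqref{eq:psi} is modeled on the environmental averages of \cite{Shv}; see also \cite{ST}. Lemma \ref{lem:key} is an $L^r$ version of the Feynman--Kac bound used in the entropy method \cite{GPV,KiL}. Theorem \ref{thm:classical} uses relative entropy, as in \cite{Daf,Yau}.

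The proof of Theorem \ref{thm:main} rests on three facts. First, the total rate of exchange $\int_0^\infty\tau^{-1-s}\d\tau$ is infinite, while the entropy it can produce is finite. This forces local equilibrium. Second, each scale $\tau$ sees only averages of $f^N$, and small scales transport little of the conserved quantities. No strong compactness of the density is therefore needed. Third, $p$-alignment dissipates a moment of order $2p$. This controls the cubic energy flux, and its own concentration defect has the sign that an entropic pressure allows.

\begin{remark}[{\bf What is not proved}]
The theorems concern the stochastic dynamics \eqref{eq:agents}, not the deterministic singular model of \cite{LT}. We use both $p>2$ and the saturation $\|\kappa\|<\infty$. Beyond the life span of a classical solution we prove neither uniqueness of the limit nor equality in the energy balance.
\end{remark}

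\subsection{Long-time flocking behavior}
The flocking argument of \cite{HeT,LT} now applies to solutions that are known to exist. Let $\bar u=(v,f_0)$ be the mean velocity, and consider the energy fluctuations
\[
\delta\sE(t)=\tfrac12\big(|v-\bar u|^2,f(t)\big)=\sum_\a\int\Big(\frac12|u_\a-\bar u|^2+e_\a\Big)\rho_\a\,\d x .
\]

\begin{corollary}
Suppose that there are at least two species, and that the graph with weights $k_{\a\b}=\min\phi_{\a\b}$, $\a\neq\b$, is connected. Then there is $\lambda>0$, depending only on $(k_{\a\b})$ and $(M_\a)$, such that every entropic solution satisfies
\[
\delta\sE(t)\leq e^{-2\lambda t}\,\delta\sE(0)\qquad\text{for a.e. }t>0 .
\]
Moreover, each $\rho_\a(t,\cdot+t\bar u)$ converges narrowly to a limiting profile.
\end{corollary}

\begin{proof}
Taking $\chi=\pm v_k$ in \eqref{eq:weak} shows that the total momentum is conserved. Let $U_\a$ be the mean velocity of species $\a$ and let $V_\a=\int|v-U_\a|^2f_\a$. Taking $\chi=\frac12|v-\bar u|^2$ and dropping the self-interactions, we find in the sense of distributions
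\[
\frac{\d}{\d t}\delta\sE\leq-\sum_\a\Big(\sum_{\b\neq\a}k_{\a\b}M_\b\Big)V_\a-\frac12\sum_{\a\neq\b}k_{\a\b}M_\a M_\b|U_\a-U_\b|^2 .
\]
By connectivity, the right side is at most $-\lambda\sum_\a(V_\a+M_\a|U_\a-\bar u|^2)=-2\lambda\,\delta\sE$. For smooth $a$, the mass equation bounds the time derivative of $\int a(x-t\bar u)\rho_\a\,\d x$ by $\|\nabla a\|_\infty(2\delta\sE)^{1/2}$, which is integrable in time.
\end{proof}

\appendix

\section{Energy and entropy bounds for the agents}

Let $\sH_0=\sH[f_0]$ and $\mathcal K=\{Z:\frac1{2N}\sum_i|v_i|^2\leq\sE_0+1\}$. By the law of large numbers there is $\delta_N\to0$ such that, with probability tending to one, $Z(0)\in\mathcal K$ and the joint initial density at $Z(0)$ is at most $e^{N(\sH_0+\delta_N)}$. Conditioning on this event does not change the limit laws. After enlarging $\delta_N$ we may thus assume that the initial density $F_0$ satisfies
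\begin{equation}\label{eq:F0}
F_0\leq e^{N(\sH_0+\delta_N)}\,\mathbf 1_{\mathcal K}.
\end{equation}

\subsection{Energy balance}
The exchange conserves energy. Hence, along almost every path,
\[
\frac{\d}{\d t}\,\frac12(|v|^2,f^N)=-\frac12\sum_{\a,\b}\iint\phi_{\a\b}\,(v-v')\cdot\bb_{\a\b}(v-v')\,f^N_\a f'^N_\b .
\]
In particular $\mathcal K$ is forward invariant. Since $\phi_{\a\a}\geq c$, the time integral of $\iint|v-v'|^{2p}f^N_\a f'^N_\a$ is bounded. The mean velocity of each species is bounded as well, so Jensen's inequality in $v'$ gives the deterministic bound
\begin{equation}\label{eq:moments}
\sup_t\mu_2[f^N]+\int_0^T\big(\mu_{2p}[f^N]+\sP[f^N]\big)\,\d t\leq C .
\end{equation}
The same argument, with $\chi=\frac12|v|^2$ in \eqref{eq:weak}, gives \eqref{eq:moments} for every entropic solution, with $C$ independent of $\kappa$.

\subsection{A pathwise entropy inequality}
Fix $\eps\geq\eps_N$. Let $\xi_{ij}(t,Z)$ be smooth functions with as many components as $\bR$, and define
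\begin{equation}\label{eq:V}
V=-\frac1{2N^2}\sum_\a\sum_{i\neq j\in I_\a}\psi_\eps[\rho^N_\a](x_i,x_j)\,\big(2\,\bR_{ij}\cdot\xi_{ij}+|\xi_{ij}|^2\big).
\end{equation}

\begin{lemma}\label{lem:key}
Let $q=(q_\a)$ be smooth functions of $z$ with $\int e^{q_\a}\,\d z=1$. For all $t\geq0$, $\sigma\in(0,1)$ and $\delta>0$, the probability of the event
\[
(q,f^N(t))+(1-\sigma)\int_0^tV\,\d t'>\sH_0+\delta_N+\delta+\int_0^t\sP[f^N]\,\d t'
\]
is at most $e^{-\sigma\delta N}$.
\end{lemma}

\begin{proof}
Note that $\dv_Z\bB=-N\sP[f^N]$. For $0\leq t'\leq t$ let
\[
g(t',Z)=\mathbb E\Big[\exp\sigma N\Big\{(q,f^N(t))+\int_{t'}^t\big((1-\sigma)V-\sP[f^N]\big)\Big\}\,\Big|\,Z(t')=Z\Big].
\]
The generator $\mathcal L$ is the sum of a drift of class $C^3$ and of squares of smooth vector fields, and $\sP[f^N]$ is of class $C^2$ in $Z$. Here we use $p>2$. All sublevel sets of the energy are compact and invariant, so we may cut off the coefficients outside a large one. The standard theory of the backward Kolmogorov equation then shows that $g$ is positive, of class $C^{1,2}$ near $\mathcal K$, and satisfies
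\[
\partial_{t'}g+\mathcal Lg+\sigma\big((1-\sigma)NV+\dv_Z\bB\big)g=0 .
\]
Write $\sum'$ for $\frac1{2N}\sum_\a\sum_{i\neq j\in I_\a}$. The function $G=g^{1/\sigma}$ solves
\[
\partial_{t'}G=-\dv_Z(\bB G)-{\sum}'\psi_{ij}\,\cS_{ij}G+(1-\sigma)\Big({\sum}'\psi_{ij}\frac{|\bR_{ij}G|^2}G-NVG\Big).
\]
We integrate over $\mathcal K$. The first term contributes a non-negative amount, because $\bB$ does not point out of $\mathcal K$. The fields $\bR_{ij}$ are divergence-free and tangent to $\partial\mathcal K$, and the kernels depend only on positions. Hence the second term integrates to zero. For the same reasons, and since $\psi_\eps\leq\psi_{\eps_N}$,
\[
\int_{\mathcal K}NVG={\sum}'\int_{\mathcal K}\psi_\eps\big(2\,\xi_{ij}\cdot\bR_{ij}G-|\xi_{ij}|^2G\big)\leq{\sum}'\int_{\mathcal K}\psi_{ij}\frac{|\bR_{ij}G|^2}G .
\]
Thus $\int_{\mathcal K}G$ is non-decreasing in $t'$. At $t'=t$ it is at most $\int e^{N(q,f^N)}\,\d Z=1$. By H\"older's inequality and \eqref{eq:F0},
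\[
\int F_0\,g(0,\cdot)\,\d Z\leq\|F_0\|_{L^{1/(1-\sigma)}}\leq(\sup F_0)^\sigma\leq e^{\sigma N(\sH_0+\delta_N)} .
\]
Markov's inequality completes the proof.
\end{proof}

We fix a countable family $\mathcal Q$ of functions $q$ as in the lemma, each of the form $q_\a=q^0_\a+\text{const}-\pi|v|^2$ with $q^0_\a\in C^\infty_c$. We choose it so that the Gibbs variational formula
\begin{equation}\label{eq:Gibbs}
\sup_{q\in\mathcal Q}\,(q,f)=\sH[f]
\end{equation}
holds for all $f\in\cX$ with masses $M_\a$. Here $\sH[f]=+\infty$ if $f$ is not absolutely continuous.

\section{From agents to hydrodynamics --- proof of Theorem \ref{thm:main}}

We work on a fixed interval $[0,T]$. A diagonal argument then gives the result on $[0,\infty)$.

\subsection{Compactness}
Let $\chi$ belong to a countable set of smooth test polynomials. We choose this set so that it is dense in $C^1$, and so that its members with $r_\a\geq0$ are dense among all such test polynomials. By It\^o's formula,
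\begin{equation}\label{eq:Ito}
(\chi,f^N)(t)=(\chi,f^N)(0)+\int_0^t\sB^N[f^N;\chi]\,\d t'+\mathcal M^N_\chi(t),
\end{equation}
where $\sB^N$ is \eqref{eq:B} with $\psi_{\eps_N}$ in place of $\psi$, and $\mathcal M^N_\chi$ is a martingale. From \eqref{eq:head} and \eqref{eq:cancel} we get $|\sB^N[f^N;\chi]|\leq C\mu_{2p}[f^N]$ and
\[
\frac{\d}{\d t}\langle\mathcal M^N_\chi\rangle=\frac1N\sum_\a\iint\psi_{\eps_N}\,|\bR(\chi_\a+\chi'_\a)|^2f^N_\a f'^N_\a\leq\frac CN\,\mu_4[f^N].
\]
By \eqref{eq:moments} and Doob's inequality, $\sup_{t\leq T}|\mathcal M^N_\chi|\to0$ in probability. The rest of the right side of \eqref{eq:Ito} is bounded in $BV(0,T)$. Hence the functions $(\chi,f^N)$ are tight in $L^1(0,T)$.

The non-conserved moments of $f^N$ could still oscillate in time. We therefore introduce the random Young measures
\[
\nu^N=\d t\otimes\delta_{f^N(t)}\qquad\text{on the compact space }[0,T]\times\cX .
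\]
By the theorems of Prokhorov and Skorokhod we may pass to a subsequence and change the probability space, keeping the law of each path $f^N$, so that almost surely
\[
\nu^N\to\nu=\d t\otimes\nu_t,\qquad (\chi,f^N)\to Y_\chi\ \text{ in }L^1(0,T).
\]
The martingale in \eqref{eq:Ito} and the events in Lemma \ref{lem:key} that we use are functions of the path $f^N$. After a further extraction we may thus also assume that $\sup_t|\mathcal M^N_\chi|\to0$ and $(\chi,f^N)(0)\to(\chi,f_0)$ almost surely.

By \eqref{eq:moments}, functions of quadratic growth in $v$ are uniformly integrable with respect to $f^N\d t$. Hence
\begin{equation}\label{eq:samemoments}
(\chi,f)=Y_\chi(t)\qquad\text{for $\nu$-a.e. }(t,f).
\end{equation}
Next we apply Lemma \ref{lem:key} with $\xi_{ij}=0$ and use \eqref{eq:moments}. There is a constant $C$, independent of $q\in\mathcal Q$, such that
\[
\mathbb E\int_0^T\big((q,f^N(t))-C\big)_+\,\d t\to0 .
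\]
Passing to the limit and using \eqref{eq:Gibbs}, we conclude that almost surely
\begin{equation}\label{eq:ac}
\sH[f]\leq C\qquad\text{for $\nu$-a.e. }(t,f).
\end{equation}
In particular, these $f$ are integrable functions of $(x,v)$.

\subsection{Local equilibrium}
Fix a species $\a$, which we omit from the notation. Fix also a component $R=R_{kl}$ of $\bR$, a function $\eta\in C^\infty(\T^d)$, and $h(v,v')=h_1(v)h_2(v')$ with $h_1,h_2\in C^\infty_c(\R^d)$. Define
\[
\Lambda_\eps=\int_\eps^\infty\frac{\d\tau}{\tau^{1+s}},\qquad
\Theta_\eps(f)=\frac1{\Lambda_\eps}\iint\psi_\eps[\rho](x,x')\,\eta(x)\,(Rh)(v,v')\,ff' .
\]
The functional $\Theta_\eps$ is continuous on $\cX$, and it is bounded uniformly in $\eps$ by \eqref{eq:marginal}.

In \eqref{eq:V} we let the $kl$-component of $\xi_{ij}$, for $i,j\in I_\a$, be
\[
-a\,\Theta_\eps(f^N)\,\eta(x_i)\,h(v_i,v_j),
\]
where $a>0$ is a constant. All other components are zero. We have $|\nabla_{v_i}\Theta_\eps(f^N)|\leq C_\eps/N$, and the coefficients of $R_{ij}$ are bounded on the support of $h(v_i,v_j)$. Also $Rh$ vanishes at $v=v'$. Using \eqref{eq:marginal} for the quadratic term, we find
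\[
V\geq(a-Ca^2)\,\Lambda_\eps\,\Theta_\eps(f^N)^2-C_\eps/N ,
\]
with $C$ independent of $\eps$. Choose $a=1/(2C)$ and apply Lemma \ref{lem:key} with $t=T$, $\sigma=\frac12$, $\delta=1$ and $q_\a=-\pi|v|^2$. In view of \eqref{eq:moments} we obtain, almost surely,
\begin{equation}\label{eq:Theta}
\int\Theta_\eps(f)^2\,\d\nu\leq\frac C{\Lambda_\eps}.
\end{equation}

We now let $\eps\to0$ along a sequence, so that $\Lambda_\eps\to\infty$. The function $Rh$ is a finite sum of products $g_n(v)\tilde g_n(v')$ of bounded functions. For integrable $f$ put $G_n=\int g_nf\,\d v$ and $\tilde G_n=\int\tilde g_nf\,\d v$. Both are bounded by $C\rho$, and
\[
\iint\psi^\tau[\rho]\,\eta\,Rh\;ff'=\sum_n\int\kappa(\omega_\tau*\rho)\,\big(\omega_\tau*(\eta G_n)\big)\,(\omega_\tau*\tilde G_n)\,\d y .
\]
As $\tau\to0$ the integrand converges in measure. It is dominated by $C\,\omega_\tau*\rho$, which converges in $L^1$. The probability measures $\Lambda_\eps^{-1}\tau^{-1-s}\mathbf 1_{\tau>\eps}\,\d\tau$ concentrate at $\tau=0$, and therefore
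\[
\Theta_\eps(f)\to\int\eta(x)\,\kappa(\rho(x))\iint Rh\;f(x,v)f(x,v')\,\d v\,\d v'\,\d x .
\]
By \eqref{eq:ac} and \eqref{eq:Theta} this limit vanishes for $\nu$-a.e.\ $(t,f)$. Let $\eta$, $h_1$ and $h_2$ run through countable dense sets, and recall that $\kappa>0$. For a.e.\ $x$ with $\rho(x)>0$, the probability density $F=f(x,\cdot)/\rho(x)$ then satisfies
\begin{equation}\label{eq:invariance}
\iint R_{kl}h\;F(v)F(v')\,\d v\,\d v'=0\qquad\text{for all }k\neq l,\ h\in C^\infty_c(\R^{2d}).
\end{equation}

This forces $F$ to be Gaussian. Indeed, $F$ has a finite second moment, and by translation we may assume that its mean is zero. Let $\Sigma$ be its covariance. Functions of $|v|^2+|v'|^2$ are annihilated by $R_{kl}$. Using them as cut-offs, we extend \eqref{eq:invariance} to $h=g(v)v'_l$ with $\nabla g$ bounded. Integration in $v'$ yields
\[
\int\big(\Sigma_{ll}\,\partial_kg-\Sigma_{kl}\,\partial_lg-v_kg\big)F\,\d v=0,\qquad k\neq l .
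\]
The choices $g=v_k$ and $g=v_l$ show that $\Sigma=\vt\,\mathbb I$. The choice $g=e^{i\zeta\cdot v}$ gives $\nabla\widehat F=-\vt\,\zeta\,\widehat F$, so $\widehat F(\zeta)=e^{-\vt|\zeta|^2/2}$. Finally $\vt>0$, because $F$ is a function.

Thus $\nu$ is concentrated on local Maxwellians. A local Maxwellian is determined by its densities of mass, momentum and energy, and these are prescribed by \eqref{eq:samemoments}. Hence $\nu_t=\delta_{f(t)}$ for a single local Maxwellian $f(t)$. Convergence of Young measures to a Dirac mass is convergence in measure, so almost surely
\begin{equation}\label{eq:strong}
f^N\to f\qquad\text{in }L^1(0,T;\cX).
\end{equation}
The bound \eqref{eq:moments} passes to $f$ by lower semicontinuity.

\subsection{The balance laws}
Let $k(t,z,z')$ be continuous, and suppose that for some $1\leq j<2p$
\[
|k|\leq C(1+|v|)^j(1+|v'|)+C(1+|v|)(1+|v'|)^j .
\]
Cutting off $k$ at $|v|,|v'|\leq L$ changes $\iint k\,f^N_\a f'^N_\b$ by at most $C(L^{j-2p}+L^{-1})\,\mu_{2p}[f^N]$. By \eqref{eq:moments} and \eqref{eq:strong},
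\begin{equation}\label{eq:conv}
\iint k\,f^N_\a f'^N_\b\to\iint k\,f_\a f'_\b\qquad\text{in }L^1(0,T).
\end{equation}
For fixed $\eps>0$ the map $\rho\mapsto\psi_\eps[\rho]$ is continuous from the narrow topology to the uniform one. Hence \eqref{eq:conv} remains true with the additional factor $\psi_\eps[\rho^N_\a]$ on the left and $\psi_\eps[\rho_\a]$ on the right.

We now pass to the limit in \eqref{eq:Ito}, for $r_\a\geq0$. The transport term is cubic in $v$, so it is covered by \eqref{eq:conv}. So is the exchange term with $\psi_\eps$ in place of $\psi_{\eps_N}$. The scales $\tau<\eps$ contribute $O(\eps^{\gamma-s})$, uniformly in $N$ and also for the limit $f$, by \eqref{eq:head} and \eqref{eq:cancel}.

In the alignment term we write
\[
\bb_{\a\a}(v'-v)\cdot v=-|v|^{2p}+O\big(|v|^{2p-1}|v'|+|v|\,|v'|^{2p-1}\big).
\]
Everything is then covered by \eqref{eq:conv}, except for
\[
-2\sum_\a\iint\phi_{\a\a}\,r_\a|v|^{2p}f^N_\a f'^N_\a .
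\]
The time integral of this term is upper semicontinuous, because $r_\a\geq0$. We obtain \eqref{eq:weak} for our countable set of test polynomials, for $t_1,t_2$ in a set of full measure that contains $0$. It extends to all test polynomials with $r_\a\geq0$ by density and \eqref{eq:head}.

\subsection{The second law}
In \eqref{eq:V} take $\xi_{ij}=\xi_\a(t,z_i,z_j)$ for $i,j\in I_\a$, where $\xi_\a$ is smooth and compactly supported in the velocities. The diagonal terms $i=j$ are $O(C_\eps/N)$. By \eqref{eq:conv}, $V$ converges in $L^1(0,T)$ to
\[
V_{\eps,\xi}=-\frac12\sum_\a\iint\psi_\eps[\rho_\a]\,\big(2\,\bR\cdot\xi_\a+|\xi_\a|^2\big)f_\a f'_\a .
\]
Likewise $(q,f^N)\to(q,f)$ and $\sP[f^N]\to\sP[f]$ in $L^1(0,T)$. By Lemma \ref{lem:key}, the expected measure of the set of times at which its event occurs tends to zero. Letting $N\to\infty$ and then $\delta,\sigma\to0$, we find that almost surely, for a.e.\ $t$,
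\[
(q,f(t))+\int_0^tV_{\eps,\xi}\,\d t'\leq\sH_0+\int_0^t\sP[f]\,\d t'.
\]
This holds simultaneously for $q\in\mathcal Q$, for rational $\eps>0$ and for a countable dense set of $\xi$, and hence for all $\xi$.

The supremum over $q$ gives $\sH[f(t)]$, by \eqref{eq:Gibbs}. For the supremum over $\xi_\a$, consider the measure $\pi=\frac12\psi_\eps[\rho_\a]f_\a f'_\a\,\d z\,\d z'\,\d t'$ on times $t'<t$. The supremum is finite. By the Riesz representation theorem it equals $\int|J|^2\d\pi$, where $J\in L^2(\pi)$ is defined by
\[
-\int\bR\cdot\xi\,\d\pi=\int J\cdot\xi\,\d\pi\qquad\text{for all }\xi .
\]
Testing with products of a function of $(t',x,x')$ and a function of $(v,v')$ identifies $J=\bR\log(f_\a f'_\a)$. Monotone convergence as $\eps\to0$, together with \eqref{eq:D}, gives \eqref{eq:second}. This completes the proof of Theorem \ref{thm:main1alias}.\qed
\makeatletter\def\@currentlabel{\ref{thm:main}}\makeatother\label{thm:main1alias}

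\section{Relative entropy --- proof of Theorem \ref{thm:classical}}

In this appendix constants may depend on $\bar f$. In case (ii) they do not depend on $\kappa$. We write $H(t)=H(f(t)|\bar f(t))$ and $g=f-\bar f$.

\subsection{The relative entropy inequality}
Let $\chi_\a=\log\bar f_\a$. Then $-\chi$ is a test polynomial with $r_\a=1/(2\bar\vt_\a)>0$. Expanding the inequality $|\bR(\log(f_\a f'_\a)-\chi_\a-\chi'_\a)|^2\geq0$ in \eqref{eq:D} and integrating by parts in $(v,v')$, we find
\[
-\sD[f]\leq\frac12\sum_\a\iint\psi[\rho_\a]\,\Big(2\,\cS(\chi_\a+\chi'_\a)+|\bR(\chi_\a+\chi'_\a)|^2\Big)f_\a f'_\a .
\]
We add \eqref{eq:second} to \eqref{eq:weak}, tested with $-\chi$. Since $H(0)=0$, we obtain $H(t)\leq\int_0^t\Psi\,\d t'$ for a.e.\ $t$, where
\[
\Psi=-\big((\partial_t+v\cdot\nabla_x)\chi,f\big)+\sum_{\a,\b}\iint\phi_{\a\b}\,k_{\a\b}\,f_\a f'_\b+\Psi_{\rm ex},\qquad
\Psi_{\rm ex}=\frac12\sum_\a\iint\psi[\rho_\a]\,\ell_\a\,f_\a f'_\a .
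\]
The two kernels are
\[
k_{\a\b}=\frac{\dv_v\big(\bb_{\a\b}(v-v')\bar f_\a\big)}{\bar f_\a},\qquad
\ell_\a=\frac{\cS(\bar f_\a\bar f'_\a)}{\bar f_\a\bar f'_\a}=\cS(\chi_\a+\chi'_\a)+|\bR(\chi_\a+\chi'_\a)|^2 .
\]
They have the cancellation properties
\begin{equation}\label{eq:zero}
\int k_{\a\b}\,\bar f_\a\,\d v=0,\qquad\iint\ell_\a\,\bar f_\a\bar f'_\a\,\d v\,\d v'=0,
\end{equation}
and they obey the bounds
\begin{equation}\label{eq:growth}
\begin{split}
|k_{\a\b}|&\leq C(1+|v|)^{2p}+C(1+|v|)(1+|v'|)^{2p-1},\\
|\ell_\a|&\leq C|x-x'|\,\big((1+|v|)^4+(1+|v'|)^4\big).
\end{split}
\end{equation}
In particular $\Psi\in L^1(0,T)$, by \eqref{eq:head} and \eqref{eq:moments}.

Let $\bar\psi_\a=\psi[\bar\rho_\a]$ in case (i) and $\bar\psi_\a=0$ in case (ii). Using \eqref{eq:zero} we split $\Psi=(W,f)+\Psi_1+\Psi_2$, where
\begin{gather*}
W_\a=-(\partial_t+v\cdot\nabla_x)\chi_\a+\sum_\b\int\phi_{\a\b}\,k_{\a\b}\,\bar f'_\b\,\d z'+\int\bar\psi_\a\,\ell_\a\,\bar f'_\a\,\d z',\\
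\Psi_1=\sum_{\a,\b}\iint\phi_{\a\b}\,k_{\a\b}\,g_\a g'_\b,\qquad
\Psi_2=\Psi_{\rm ex}-\sum_\a\iint\bar\psi_\a\,\ell_\a\,f_\a\bar f'_\a .
\end{gather*}

\subsection{Near and far states}
We have $H=\sum_\a\int h_\a\,\d x$, where, omitting the index $\a$,
\[
h=\rho\log\frac\rho{\bar\rho}-\rho+\bar\rho+\rho\,\frac{|u-\bar u|^2}{2\bar\vt}+\frac d2\,\rho\Big(\frac\vt{\bar\vt}-1-\log\frac\vt{\bar\vt}\Big).
\]
Call a point $x$ \emph{near} for the species $\a$ if
\[
\Delta:=|\rho-\bar\rho|+|u-\bar u|+|\vt-\bar\vt|\leq\tfrac12\min(\bar\rho,\bar\vt).
\]
All other points, including vacuum points, are \emph{far}. At near points $c\Delta^2\leq h\leq C$. At far points $h\geq c(1+\rho+\rho E)$. Put
\[
a_j(x)=\int(1+|v|)^j|g|\,\d v,\qquad m(x)=\mathbf 1_{\rm far}(x)\int|v|^{2p}f\,\d v,\qquad \mathfrak m=\sum_\a\int m_\a\,\d x .
\]
Then, for every $\sigma>0$,
\begin{equation}\label{eq:aj}
\begin{aligned}
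&\text{at near points:}&&a_{2p}\leq C\sqrt h,\\
&\text{at far points:}&&a_1\leq Ch,\qquad a_4\leq C_\sigma h+\sigma m,\qquad a_{2p}\leq C(h+m).
\end{aligned}
\end{equation}
The bound on $a_4$ uses $2p>4$.

\subsection{The linear term}
The function $W_\a\bar f_\a$ is the residual of $\bar f_\a$ in the kinetic equation associated with \eqref{eq:agents}. By \eqref{eq:S}, the hydrodynamic equations satisfied by $\bar f$ state that
\begin{equation}\label{eq:orth}
\int W_\a\,\bar f_\a\,(1,v,|v|^2)\,\d v=0 .
\end{equation}
By \eqref{eq:head} and \eqref{eq:growth} we have $|W_\a|\leq C(1+|v|)^{2p}$. The leading term of $W_\a$ is
\[
-\frac{|v|^{2p}}{\bar\vt_\a}\int\phi_{\a\a}\,\bar\rho'_\a\,\d x',
\]
and all other terms are $O((1+|v|)^{2p-1})$ or $O((1+|v|)^4)$. Hence $W_\a\leq C-c|v|^{2p}$. At far points this gives $\int Wf\,\d v\leq Ch-cm$.

At near points, $\int Wf\,\d v$ is a smooth function of $(\rho,u,\vt)$ with uniformly bounded second derivatives. The derivatives of a Maxwellian with respect to its parameters are that Maxwellian times linear combinations of $1$, $v$ and $|v|^2$. By \eqref{eq:orth}, the function and its gradient therefore vanish at $(\bar\rho,\bar u,\bar\vt)$, and $\int Wf\,\d v\leq C\Delta^2\leq Ch$. Altogether,
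\begin{equation}\label{eq:lin}
(W,f)\leq CH-c\,\mathfrak m .
\end{equation}

\subsection{The quadratic terms}
Suppose that $H\leq1$. By \eqref{eq:aj} we have $\|a_1\|_{L^1}\leq C\sqrt H$ and $\|a_{2p}\|_{L^1}\leq C(\sqrt H+\mathfrak m)$ for each species. Then \eqref{eq:growth} yields
\begin{equation}\label{eq:Psi1}
|\Psi_1|\leq CH+C\sqrt H\,\mathfrak m .
\end{equation}
In case (ii) we have $\Psi_2=\Psi_{\rm ex}$, and \eqref{eq:head} and \eqref{eq:growth} give
\begin{equation}\label{eq:Psi2b}
|\Psi_2|\leq C\|\kappa\|\,\mu_4[f].
\end{equation}

In case (i) we treat one species and one scale at a time. Let $\rho_\tau=\omega_\tau*\rho$ and $\bar\rho_\tau=\omega_\tau*\bar\rho$. Consider the symmetric bilinear form
\[
K_{\tau,y}[f,\tilde f]=\iint\omega_\tau(x-y)\,\omega_\tau(x'-y)\,\ell\;f\tilde f' .
\]
By \eqref{eq:zero}, $K_{\tau,y}[\bar f,\bar f]=0$. The contribution of the species to $\Psi_2$ is therefore
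\[
\int_0^\infty\!\!\int_{\T^d}\Big\{\big(\kappa(\rho_\tau)-\kappa(\bar\rho_\tau)\big)K_{\tau,y}[g,\bar f]+\frac12\kappa(\rho_\tau)K_{\tau,y}[g,g]\Big\}\,\d y\,\frac{\d\tau}{\tau^{1+s}} .
\]
Put $\widehat\omega=1+\omega_\tau$, $A_j=\widehat\omega*a_j$ and $\tau_*=\min(1,\tau)^\gamma$. The heat kernel bound preceding \eqref{eq:marginal} gives $|x|\,\omega_\tau(x)\leq C\tau_*\widehat\omega(x)$. Together with \eqref{eq:growth} and $|x-x'|\leq|x-y|+|x'-y|$, this implies
\[
|K_{\tau,y}[g,\bar f]|\leq C\tau_*A_4,\qquad |K_{\tau,y}[g,g]|\leq C\tau_*A_0A_4 .
\]
The function $\kappa$ is bounded and locally Lipschitz, $\bar\rho_\tau$ is bounded, and $A_0\leq\rho_\tau+C$. Hence
\[
|\kappa(\rho_\tau)-\kappa(\bar\rho_\tau)|+\kappa(\rho_\tau)A_0\leq C\min(1,A_0),
\]
and the expression in braces is bounded by $C\tau_*\min(1,A_0)A_4$.

Let $S=\widehat\omega*(\sqrt h\,\mathbf 1_{\rm near})$. Then $S\leq C$ and $\int S^2\,\d y\leq4H$. By \eqref{eq:aj},
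\[
A_0\leq CS+C\,\widehat\omega*h,\qquad A_4\leq CS+\widehat\omega*(C_\sigma h+\sigma m).
\]
It follows that
\[
\min(1,A_0)A_4\leq CS^2+\widehat\omega*(C_\sigma h+\sigma m).
\]
Since $\int_0^\infty\tau_*\tau^{-1-s}\d\tau<\infty$, we conclude that in case (i)
\begin{equation}\label{eq:Psi2a}
|\Psi_2|\leq C_\sigma H+C\sigma\,\mathfrak m\qquad\text{for every }\sigma>0 .
\end{equation}

\subsection{Conclusion}
Choose $\sigma$ and $H_*\in(0,1]$ so small that the term $-c\,\mathfrak m$ in \eqref{eq:lin} absorbs the multiples of $\mathfrak m$ in \eqref{eq:Psi1} and \eqref{eq:Psi2a} whenever $H\leq H_*$. At such times
\[
\Psi\leq CH\quad\text{in case (i)},\qquad \Psi\leq CH+C\|\kappa\|\,\mu_4[f]\quad\text{in case (ii)}.
\]
The function $Y(t)=\int_0^t\Psi_+\,\d t'$ is absolutely continuous, vanishes at $t=0$, and satisfies $H\leq Y$ almost everywhere.

In case (i), $Y'\leq CY$ as long as $Y\leq H_*$. Hence $Y\equiv0$ and $f=\bar f$. By Theorem \ref{thm:main}, every limit of $f^N$ then equals the deterministic function $\bar f$ on $(0,T)$, so the whole sequence converges in probability.

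In case (ii), Gr\"onwall's inequality and \eqref{eq:moments} give $Y\leq C\|\kappa\|$ as long as $Y\leq H_*$. If $\|\kappa\|$ is small enough, this bound stays below $H_*$ and therefore holds on all of $[0,T]$.\qed

\end{document}
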